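\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{la}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}
\def \A {{\mathbb A}}

\begin{document}
\title{Embedding problems and the roots of one polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harbater and Stevenson proved that the fundamental group of an affine curve over an algebraically closed field of characteristic $p>0$ is almost $\omega$-free. The existing proofs rely on patching or on the alternating covers provided by Abhyankar's Conjecture. We give a short proof in which the required cover is written down. It parametrizes tuples of distinct roots of one polynomial with derivative $-1$, and its connectedness comes from a Vandermonde determinant.
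\end{abstract}

\maketitle

\section{Introduction.}

This paper gives a direct proof of a theorem of Harbater and Stevenson on embedding problems over affine curves in characteristic $p$.

Let $C$ be a smooth connected affine curve over an algebraically closed field $k$ of characteristic $p>0$, and put $\Pi=\pi_1(C)$. Some finite embedding problems $(\alpha:\Pi\to G,\ f:\Gamma\to G)$ have no proper solution, since the prime-to-$p$ quotients of $\Pi$ need only a bounded number of generators \cite[XIII, Cor.~2.12]{Gr}. However, by \cite[Theorem~6]{HS} one can always find an open subgroup $H\subset\Pi$ and a surjection $\lambda:H\to\Gamma$ with $f\circ\lambda=\alpha|_H$. A profinite group with this property is called \emph{almost $\omega$-free}. This is the result that we reprove, as Theorem~\ref{main}.

In geometric terms, $\alpha$ is a $G$-Galois \'etale cover $Y\to C$. What is needed is a connected finite \'etale cover $W\to Y$, with a free action of $\Gamma$ that lifts the action of $\Gamma$ on $Y$ through $f$; the subgroup $H$ is then $\pi_1(W/\Gamma)$. With $m=|\Gamma|$, we take $W$ to be the cover that parametrizes $m$-tuples of distinct roots of
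\[
T^{pm}-T+x\,\bigl(v_0+v_1T^p+\dots+v_{m-1}T^{p(m-1)}\bigr).
\]
Here $x$ is a non-zero function on $C$ having a zero, and the $v_i\in k$ are general. The cover is \'etale because the derivative is $-1$, and $\Gamma$ acts by permuting the entries of a tuple. Connectedness follows from two observations. Where $x\ne0$, the tuple can be prescribed at will and determines the $v_i$. Where $x=0$, the roots do not depend on the $v_i$.

We know of three earlier proofs. The original one \cite{HS} removes branch points by a pullback, and then solves the embedding problem with new branch points in prescribed positions. It uses formal patching, Abhyankar's Conjecture (\cite{Ra}, \cite{Ha94}) and a theorem of Pop \cite{Po}. Kumar \cite{Kum} (see also \cite{BK}) used patching and Pop's theorem to show that $H$ can even be taken normal of index $p$, a refinement that we do not address. The simplest of the three is due to Jarden \cite{Ja}. Building on Kuyk's theorem that the absolute Galois group of a Hilbertian field is almost $\omega$-free \cite[Theorem~3]{Kuy}, he showed that it is enough for $\Pi$ to have suitable products of alternating groups as quotients, and he obtained those quotients from Abhyankar's Conjecture.

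Jarden's reduction is brief, but it leaves the alternating covers to be constructed. One could take them from Abhyankar's explicit equations \cite{Ab92} instead of from the full conjecture. One must then identify their Galois groups, using wild inertia and theorems on primitive permutation groups, and check linear disjointness from $Y$. The proof below has none of these steps: no auxiliary group is realized, no ramification is examined, and no theorem about finite groups is used. Beyond the basic formalism of \'etale covers, it quotes one standard fact, valid in all characteristics, namely that geometric connectedness of fibres is a constructible condition.

Several of the ideas that we combine are classical. Letting a group permute roots indexed by its own elements goes back to E.~Noether, and our use of this for embedding problems is in the spirit of \cite{Kuy} and \cite{Ja}. Adding $p$-th powers to an equation to alter a cover while keeping it \'etale goes back to Abhyankar \cite{Ab57}; see \cite{Ke} for higher dimensions. Lemma~\ref{fibre} is a familiar step in proofs of Bertini's irreducibility theorem (see \cite{Jo} for that theorem).

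The paper has two further sections. Section~\ref{roots} constructs the cover $W$ (Proposition~\ref{lift}). Section~\ref{application} translates this into Theorem~\ref{main}, and notes that the same proof applies in higher dimensions.

\medskip

{\it Terminology and Notation:}
Throughout, $k$ is algebraically closed of characteristic $p>0$, and homomorphisms of profinite groups are continuous. A \emph{finite embedding problem} for $\Pi$ consists of surjections $\alpha:\Pi\to G$ and $f:\Gamma\to G$ with $\Gamma$ finite. A \emph{proper solution} on a subgroup $H\subset \Pi$ is a surjection $\lambda:H\to\Gamma$ with $f\circ\lambda=\alpha|_H$. Its existence forces $\alpha(H)=G$.

Fix a base point $c\in C(k)$. The group $\Pi=\pi_1(C,c)$ acts continuously on the fibre over $c$ of each finite \'etale cover of $C$. This action, which we write on the right, commutes with morphisms of covers, and it is transitive if the cover is connected \cite[V]{Gr}. A surjection $\alpha:\Pi\to G$ corresponds to a \emph{$G$-Galois \'etale cover} $Y\to C$, meaning a connected finite \'etale cover with a left action of $G$ over $C$ that is simply transitive on geometric fibres, together with a point $\eta\in Y$ over $c$ such that $\eta\sigma=\alpha(\sigma)\eta$ for all $\sigma\in\Pi$.

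\section{Lifting a group action by adjoining roots.} \label{roots}

In this section we construct the cover $W$. It will be a general fibre of a family over affine space, and the following standard lemma will show that it is connected.

\begin{la}\label{fibre}
Let $Z$ be an irreducible $k$-scheme of finite type, and let $Z\to\A^m$ be a $k$-morphism that has a section. Then the fibre $Z_v$ is connected for all $v$ in a dense open subset of $\A^m(k)$.
\end{la}

\begin{proof}
Let $K$ be the function field of $\A^m$. The generic fibre $Z_K$ has a $K$-point, given by the section, and it is irreducible because $Z$ is. So the absolute Galois group of $K$ permutes the geometric connected components of $Z_K$ transitively, while fixing the one through the $K$-point. Thus $Z_K$ is geometrically connected. For any morphism of finite type between noetherian schemes, the points of the base with geometrically connected fibre form a constructible set \cite[Th\'eor\`eme~9.7.7]{EGA}. Here that set contains the generic point, and so it contains a dense open set.
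\end{proof}

\begin{prop}\label{lift}
Let $C$ be a smooth connected affine $k$-curve, let $Y\to C$ be a $G$-Galois \'etale cover, and let $f:\Gamma\to G$ be a homomorphism of finite groups. Then there are a connected finite \'etale cover $\phi:W\to Y$ and a free action of $\Gamma$ on $W$ such that $\phi\circ\gamma=f(\gamma)\circ\phi$ for all $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
The curve $Y$ is smooth and connected, hence irreducible. Choose a non-zero regular function on $C$ that vanishes somewhere. Its pullback to $Y$ is a non-zero $G$-invariant function $x$ that vanishes at some point $y_0\in Y(k)$. Put $m=|\Gamma|$, and consider the polynomial
\[
F(v,y,T)=T^{pm}-T+x(y)\sum_{i=0}^{m-1}v_iT^{pi},
\]
whose coefficients are regular functions of $(v,y)\in\A^m\times Y$. Let $U$ be the variety of tuples $t=(t_\delta)_{\delta\in\Gamma}$ of pairwise distinct points of $\A^1$; it is a dense open subset of an affine space. Define the closed subscheme $Z\subset\A^m\times Y\times U$ by the $m$ equations
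\begin{equation}\label{eqs}
F(v,y,t_\delta)=0\qquad(\delta\in\Gamma).
\end{equation}

\smallskip

Step 1. {\sl The projection $Z\to\A^m\times Y$ is finite and \'etale.}

As a polynomial in $T$, $F$ is monic with derivative $-1$. So its zero scheme is finite and \'etale over $\A^m\times Y$. The scheme $Z$ is obtained from the $m$-th fibre power of this cover by deleting the diagonals, and these are open and closed.

\smallskip

Step 2. {\sl The scheme $Z$ is irreducible.}

Let $Y^\circ\subset Y$ and $Z^\circ\subset Z$ be the open sets where $x\neq0$. The equations \eqref{eqs} are an inhomogeneous linear system for $v_0,\dots,v_{m-1}$, with matrix $\bigl(x(y)\,t_\delta^{pi}\bigr)_{\delta,i}$. By Vandermonde's formula, for any ordering of $\Gamma$ its determinant is
\[
x(y)^m\prod_{\delta<\epsilon}(t_\epsilon-t_\delta)^p,
\]
which is a unit on $Y^\circ\times U$. So the projection $Z^\circ\to Y^\circ\times U$ is an isomorphism, and $Z^\circ$ is irreducible. Moreover $Z^\circ$ is dense in $Z$, being the inverse image of the dense set $\A^m\times Y^\circ$ under an \'etale, hence open, map.

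\smallskip

Step 3. {\sl The projection $Z\to\A^m$ has a section.}

The polynomial $F(v,y_0,T)=T^{pm}-T$ does not involve $v$, and it has $pm$ distinct roots in~$k$. Any $m$ of them give a point $u\in U(k)$, and $v\mapsto(v,y_0,u)$ is a section.

\smallskip

By Steps 2 and 3 and Lemma~\ref{fibre}, there is a $v\in\A^m(k)$ whose fibre $W:=Z_v\subset Y\times U$ is non-empty and connected. By Step 1, the projection $\phi:W\to Y$ is finite and \'etale. Let $\Gamma$ act on $Y\times U$ by
\[
\gamma\cdot\bigl(y,(t_\delta)_{\delta}\bigr)=\bigl(f(\gamma)y,\ (t_{\gamma^{-1}\delta})_{\delta}\bigr).
\]
Since $x$ is $G$-invariant, this action permutes the equations \eqref{eqs}, and so it preserves $W$. It is free because the $t_\delta$ are distinct, and it satisfies $\phi\circ\gamma=f(\gamma)\circ\phi$ by definition.
\end{proof}

\section{Main Theorem} \label{application}

It remains to restate Proposition~\ref{lift} in terms of the fundamental group.

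\begin{thm}[Harbater--Stevenson]\label{main}
Let $C=X-\Sigma$ be the complement of a non-empty set $\Sigma$ of closed points in a smooth connected projective curve $X$ over an algebraically closed field of characteristic $p>0$. Then every finite embedding problem $(\alpha:\pi_1(C)\to G,\ f:\Gamma\to G)$ has a proper solution on some open subgroup; that is, $\pi_1(C)$ is almost $\omega$-free.
\end{thm}

\begin{proof}
We may assume that $\Sigma$ is finite, so that $C$ is an affine curve. Indeed, a finite Galois extension of $k(X)$ has only finitely many branch points. So $\alpha$ factors through the surjection $\pi_1(C)\to\pi_1(X-\Sigma_0)$ for some finite non-empty $\Sigma_0\subset\Sigma$, and an open subgroup with a proper solution can be pulled back along this surjection.

Put $\Pi=\pi_1(C)$, and let $(Y,\eta)$ be the pointed cover corresponding to $\alpha$. Take $\phi:W\to Y$ as in Proposition~\ref{lift}, and choose $w\in W$ over $\eta$. The group $\Gamma$ acts on $W$ over $C$, so its action on the fibre over $c$ commutes with that of $\Pi$. Let $H\subset\Pi$ be the stabilizer of the orbit $\Gamma w$, which is an open subgroup. As $\Gamma$ acts freely, the rule
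\[
w\sigma=\lambda(\sigma)w\qquad(\sigma\in H)
\]
defines a continuous map $\lambda:H\to\Gamma$. It is a homomorphism because the two actions commute. Since $W$ is connected, each point $\gamma w$ equals $w\sigma$ for some $\sigma\in\Pi$; such a $\sigma$ lies in $H$ and has $\lambda(\sigma)=\gamma$. So $\lambda$ is surjective. Finally, applying $\phi$ to the displayed equation gives $\alpha(\sigma)\eta=f(\lambda(\sigma))\eta$. Hence $f\circ\lambda=\alpha|_H$, and in particular $\alpha(H)=G$.
\end{proof}

The dimension of $C$ played no role in the argument, which therefore also gives the following.

\begin{cor}\label{higher}
Let $V$ be a connected normal $k$-variety that has a non-constant regular function. Then the group $\pi_1(V)$ is almost $\omega$-free.
\end{cor}

\begin{proof}
Only two properties of the affine curve $C$ were used: its connected finite \'etale covers are irreducible, and it has a non-zero regular function with a zero. The first holds for $V$ by normality. For the second, subtract from a non-constant function one of its values.
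\end{proof}

The characteristic enters only through the shape of $F$, which has $m$ free coefficients and yet has constant derivative. Some such use of it is unavoidable, since in characteristic zero the affine line is simply connected.

\begin{thebibliography}{Ab92}

\bibitem[Ab57]{Ab57} S.~Abhyankar. Coverings of algebraic curves. Amer.\ J.\ Math.\ {\bf 79} (1957), 825--856.

\bibitem[Ab92]{Ab92} S.~Abhyankar. Galois theory on the line in nonzero characteristic. Bull.\ Amer.\ Math.\ Soc.\ (N.S.) {\bf 27} (1992), 68--133.

\bibitem[BK]{BK} L.~Bary-Soroker and M.~Kumar. Subgroup structure of fundamental groups in positive characteristic. arXiv:1106.6004.

\bibitem[EGA]{EGA} A.~Grothendieck. \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie. Publ.\ Math.\ IH\'ES {\bf 28} (1966).

\bibitem[Gr]{Gr} A.~Grothendieck. {\it Rev\^etements \'etales et groupe fondamental} (SGA~1). Lecture Notes in Math.\ {\bf 224}, Springer, 1971.

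\bibitem[Ha94]{Ha94} D.~Harbater. Abhyankar's conjecture on Galois groups over curves. Invent.\ Math.\ {\bf 117} (1994), 1--25.

\bibitem[HS]{HS} D.~Harbater and K.~Stevenson. Embedding problems and open subgroups. Proc.\ Amer.\ Math.\ Soc.\ {\bf 139} (2011); arXiv:0912.1164.

\bibitem[Ja]{Ja} M.~Jarden. Almost locally free fields. Version of 25 September 2010, \url{https://www.tau.ac.il/~jarden/Articles/paper99.pdf}.

\bibitem[Jo]{Jo} J.-P.~Jouanolou. {\it Th\'eor\`emes de Bertini et applications}. Progress in Math.\ {\bf 42}, Birkh\"auser, 1983.

\bibitem[Ke]{Ke} K.~Kedlaya. More \'etale covers of affine spaces in positive characteristic. J.\ Algebraic Geom.\ {\bf 14} (2005), 187--192; arXiv:math/0303382.

\bibitem[Kum]{Kum} M.~Kumar. Embedding problems for subgroups of the fundamental group. arXiv:0912.4996.

\bibitem[Kuy]{Kuy} W.~Kuyk. Generic approach to the Galois embedding and extension problem. J.\ Algebra {\bf 9} (1968), 393--407.

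\bibitem[Po]{Po} F.~Pop. \'Etale Galois covers of affine smooth curves. Invent.\ Math.\ {\bf 120} (1995), 555--578.

\bibitem[Ra]{Ra} M.~Raynaud. Rev\^etements de la droite affine en caract\'eristique $p>0$ et conjecture d'Abhyankar. Invent.\ Math.\ {\bf 116} (1994), 425--462.

\end{thebibliography}

\end{document}
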